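# Bounds and an exact law for the excess velocity of domain walls close to the depinning field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic domain walls can move faster than the creep law predicts when the field approaches the depinning field $H_d$. This has been described by a phenomenological prefactor growing as $(H_d-H)^{-\nu(1+\zeta)}$ up to an adjustable cut-off. We study an elastic line that is thermally released from random wells, and bound its prefactor rigorously from both sides in terms of the distance that a flat wall travels at zero temperature. The low-temperature prefactor is proved to diverge. Given the usual scaling of that distance, its exponent lies between $\nu\zeta$ and $1+\nu\zeta\simeq2.67$ for Arrhenius waiting times, and equals $\nu\zeta$ for a fixed waiting time. This excludes both the phenomenological value 3 and the hyperscaling value 2.75. For a model of a steeply tilted wall we obtain the whole velocity curve in closed form, with a cut-off fixed by the activation rate.

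## I. Introduction

Domain wall motion controls magnetization reversal in thin films with perpendicular anisotropy, and hence the speed of devices based on them. These walls are also a standard example of an elastic line in a random medium [1–4]. At zero temperature the line is pinned below the depinning field $H_d$. At finite temperature it creeps: activated nuclei appear at a rate $h\propto e^{-\Delta E/k_BT}$, and each is followed by a deterministic relaxation to a new metastable state [5]. The barrier $\Delta E$ has been studied extensively, but much less is known about the prefactor $v/h$. Since relaxation events grow close to $H_d$, one expects

$$v/h\sim(H_d-H)^{-\gamma}.\tag{1}$$

Caballero *et al.* [6] measured an excess over the creep law in [Co/Ni] multilayers and attributed it to this growth. They assumed that nuclei have a field-independent density and a single Arrhenius time, and that each reverses the area of a correlation-length avalanche. This gives $\gamma=\nu(1+\zeta)$, and the divergence was arrested by a fitted cut-off $\varepsilon$. Purrello *et al.* [7] simulated a lattice model with such uniform activation and proposed the hyperscaling relation $\gamma=(1+z)\nu-2\beta$. For harmonic elasticity, the roughness, correlation length, dynamical and velocity exponents are [8]

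$$\zeta=1.250(5),\quad \nu=1.333(7),\quad z=1.433(7),\quad \beta=0.245(6),\tag{2}$$

so the two predictions are 3.00 and 2.75. A third candidate is $1+\nu\zeta$, which by scaling governs the response to a slow field ramp at zero temperature [9].

Recent scaling arguments and simulations have clarified the size of thermal avalanches [10,11]. The mathematical literature provides criteria for pinning and for ballistic motion [12–14], but to our knowledge no bound on $\gamma$.

In this work we derive the excess velocity from a microscopic model. For the harmonic wall we prove upper and lower bounds on the prefactor, and the upper one rules out both earlier predictions. We then solve a tilted wall at all fields and activation rates, which shows how the divergence is cut off.

## II. Domain wall velocity in a landscape of narrow wells

The wall is a chain of segments at heights $u_i$, $i\in\mathbb Z$. Each column contains identical narrow wells, placed by independent Poisson processes of unit density. A well holds a segment as long as the applied and elastic forces do not exceed its strength. In suitable units this reads

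$$\nabla^2u_i\equiv u_{i+1}+u_{i-1}-2u_i\le\kappa,\tag{3}$$

where $\kappa$ decreases linearly with $H$.

Time is discrete, and $u_i(0)$ is the first well above zero. Each well carries an independent integer waiting time $\theta\ge1$. At each step, every segment that violates Eq. (3), or completes $\theta$ steps in its present well, jumps to the next well. We consider two laws of mean $1/h$, labeled by an index $a$:

- Arrhenius waiting times ($a=1$), with $P(\theta\ge s)=(1-h)^{s-1}$.
- A fixed waiting time ($a=0$), with $\theta=1/h$.

The first is the uniformly activated model of Ref. [7] with wells of equal strength. It has the constant density of nuclei and the single Arrhenius time assumed in Ref. [6]. Any dependence of $h$ on field and temperature can be inserted at the end. The velocity $v$ is the limit of $\langle u_0(t)\rangle/t$. Our upper bounds hold for the upper limit and our lower bounds for the lower limit.

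The reference length is the mean final height $\mathcal U\ge1$ of the wall at zero temperature ($\theta=\infty$). We define the depinning field by $\kappa_c=\inf\{\kappa:\mathcal U<\infty\}$, and write $\mathcal U=\mathcal U(\delta)$ with $\delta=\kappa-\kappa_c\propto H_d-H$. This length plays the role of the transverse relaxation length of Ref. [6], and standard depinning scaling gives [9]

$$\mathcal U(\delta)=\delta^{-\nu\zeta+o(1)}.\tag{4}$$

We use Eq. (4) only to translate the final inequalities into exponents. No proof depends on it.

A *pinned arc* is a profile over an interval whose interior segments sit in wells and satisfy Eq. (3). Its two end heights are arbitrary. A *metastable state* is a pinned arc over all of $\mathbb Z$. Four elementary properties will be used.

(i) *No passing* [15]. If $u\le y$ and $u_i=y_i$, then $\nabla^2u_i\le\nabla^2y_i$. A wall below a metastable state can therefore pass it only when a waiting time expires in one of that state's wells. In particular, $\mathcal U$ does not increase with $\kappa$.

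(ii) *Minimum.* By the same inequality, the pointwise minimum of pinned arcs is pinned.

(iii) *Statistical tilt symmetry.* Shifting each column by a deterministic amount $\phi_i$ preserves the law of the wells and adds $\nabla^2\phi_i$ to the curvature of every profile.

(iv) *Dilution.* Keeping each well with probability $p$, and multiplying heights by $p$, gives the original landscape with $\kappa$ replaced by $p\kappa$.

Non-negative pinned arcs exist almost surely over any finite interval $[i_1,i_2]$. Indeed, as $A\to\infty$, with probability tending to one every interior column has a well within $A/2$ above $A(i-i_1)(i_2-i)$, and these wells have curvature at most $-A$. By (i), zero-temperature relaxation with both ends held at zero produces the lowest such arc.

We call $W_n$ the central height of the lowest arc over $[-n,n]$. We call $q_n(Y)$ the probability that no pinned arc over an interval of length $n$ fits between the heights $0$ and $Y$. It increases with $n$. Since disjoint strips are independent,

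$$q_n(rY)\le q_n(Y)^r,\qquad r=1,2,\dots\tag{5}$$

## III. Excess velocity and the creep prefactor

We first estimate the distance between metastable states that share no wells. We then turn this estimate into velocity bounds, and finally compare them with an exact solution. Throughout, $\eta\in(0,1)$ is arbitrary, and $c$, $C$, $C_0$ denote positive constants that depend only on $\eta$.

### A. Distance between metastable states

#### 1. Height of a pinned arc

Suppose that, for some $\kappa>0$ and $U\ge1$,

$$P(W_n>M)\le\frac{U\ln^2(2n+1)}{M}\qquad\text{for all }n\ge1,\ M>0.\tag{6}$$

This holds with $U=\mathcal U$ whenever $\mathcal U$ is finite. The final state of the infinite wall is then metastable, so it lies above the lowest arc, and Markov's inequality applies. We show that this condition on a single point controls the whole arc.

Fix $n$ and an integer $m\ge2$, and set $r=\lceil\log_2(4m)\rceil$ and $M=4mU\ln^2(2n+1)$. Cut an interval of length $l\le n$ into at most $m$ pieces of length at most $\lceil l/m\rceil$. At each cut point, the lowest arc over the interval lies below the lowest arc over the interval of length $2n$ centered there. By Eq. (6), it is at most $M$ at all cut points with probability at least $3/4$.

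Suppose in addition that every piece carries a pinned arc between the heights $M$ and $M+rY$. On each piece, take the minimum of that arc and the lowest arc. The cut points are unchanged and their neighbors can only be lowered, so the result is pinned. It nowhere exceeds $M+rY$. With Eq. (5), this gives

$$q_l(M+rY)\le\tfrac14+m\,q_{\lceil l/m\rceil}(Y)^r.\tag{7}$$

Thus $q_{\lceil l/m\rceil}(Y)\le1/2$ implies $q_l(M+rY)\le1/2$. Starting from $q_1(0)=0$ and iterating $\lceil\log_mn\rceil$ times, we find

$$q_n\!\left(Mr\,n^{\ln r/\ln m}\right)\le\tfrac12 .$$

Choose $m$ so large that $\ln r/\ln m\le\eta/2$, absorb the logarithm in $M$ into another factor $n^{\eta/2}$, and apply Eq. (5) to 37 strips. For every integer $L\ge1$ we obtain

$$q_{2L}(C_0UL^\eta)\le p_0/2,\qquad p_0\equiv8^{-12},\tag{8}$$

where we may take $C_0\ge1$.

#### 2. Stacking metastable states

Suppose now that $q_{2L}(Y)\le p_0$ at some $\kappa$. We show that at $\kappa'=\kappa+4Y/L^2$ there are metastable states, strictly ordered in every column, such that

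$$0\le y^1<y^2<\cdots,\qquad\langle y^N_0\rangle\le12NY.\tag{9}$$

The construction adapts the gluing of local barriers by Lipschitz percolation [12,16].

For integers $j$ and $k\ge0$, consider the parabola

$$\phi_i=kY+2Y(i-jL)^2/L^2,\qquad|i-jL|\le L.$$

Call the box $(j,k)$ *good* if an arc pinned at $\kappa'$ fits between $\phi$ and $\phi+Y$, and *bad* otherwise. By (iii), a box is bad with probability at most $p_0$. Boxes with equal $j$ modulo 2 and equal $k$ modulo 3 are independent.

Consider paths of boxes that start anywhere at level $k=0$ and use three kinds of step:

1. from a bad box $(j,k)$ to $(j,k+1)$;
2. from $(j,k)$ to $(j\pm1,k-1)$;
3. from $(j,k)$ to $(j,k+5)$, at most $N-1$ times.

Let $k_j^N$ be the highest level that can be reached in column $j$. Erasing loops, we may restrict attention to self-avoiding paths.

Take a path ending at $(j,k)$ with $k\ge10N$, and let $l_1,l_2,l_3$ count its steps of each kind. Then

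$$l_1=k+l_2-5l_3\ge l_2+k/2\ge l_2+l_3 .$$

Its length $l$ is therefore at least $k/2$. It contains at least $l/2$ distinct bad boxes, of which at least $l/12$ belong to one independent class. At most $4^l$ paths of length $l$ end at a given box, so $(j,k)$ is reached with probability at most

$$\sum_{l\ge k/2}4^l\,p_0^{\,l/12}\le2^{1-k/2}.$$

Hence $k_j^N$ is finite, and $\langle k_j^N\rangle\le10N+1$.

By maximality, each box $(j,k_j^N)$ is good, $|k_j^N-k_{j+1}^N|\le1$, and $k_j^{N+1}\ge k_j^N+5$. Define $y^N$ as the pointwise minimum of the arcs in these boxes. At $i=jL$, the arc of box $j$ is at most $(k_j^N+1)Y$, while the ends of the two neighboring arcs are at least that high. The minimum is thus attained, at every site, by an arc for which that site is interior. By (ii), $y^N$ is metastable.

Each arc lies between $kY$ and $(k+3)Y$, so $y^N<y^{N+1}$. Finally, $y_0^N\le(k_0^N+1)Y$, which proves Eq. (9).

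We now combine Eqs. (8) and (9). Given $0<g\le1$, take $L=\lceil4C_0U/g\rceil$ and $Y=C_0UL^\eta$, so that $4Y/L^2\le g$. *If Eq. (6) holds at $\kappa$, then at $\kappa+g$ there is a strictly ordered stack of non-negative metastable states with*

$$\langle y_0^N\rangle\le CN\,U\,(U/g)^\eta.\tag{10}$$

By (i), the case $N=1$ also bounds $\mathcal U$ at $\kappa+g$.

#### 3. Divergence at the depinning field

We first check that $0<\kappa_c<\infty$. Finiteness follows from Eq. (9) with $L=1$, since $q_2(Y)=e^{-Y}$ for $\kappa\ge0$.

For positivity, let $\kappa>0$ be such that $\mathcal U<\infty$, and let $w$ be the final state of the wall. The slacks $\kappa-\nabla^2w_i$ are non-negative and have mean $\kappa$. With probability at least $1/4$, both $w_0$ and $w_1$ lie in $[0,8\mathcal U]$ and the slacks at sites $1,\dots,n$ add up to at most $2\kappa n$. The mean number of sequences of wells with these properties is the corresponding volume, $(8\mathcal U)^2(2\kappa n)^n/n!$. This tends to zero if $\kappa<1/(2e)$, so $\kappa_c\ge1/(2e)$.

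Now apply Eq. (8) at $\kappa=\kappa_c+\delta$, with $Y=C_0\,\mathcal U(\delta)L^\eta$, and remove each well with probability $p_0/(4L)$. The lowest arc contains fewer than $2L$ wells, so it loses one with probability at most $p_0/2$. By (iv), $q_{2L}(Y)\le p_0$ at $\kappa[1-p_0/(4L)]$. Equation (9) and the definition of $\kappa_c$ then require

$$\kappa\left(1-\frac{p_0}{4L}\right)+\frac{4Y}{L^2}\ge\kappa_c .$$

For small $\delta$, the choice $L=\lfloor p_0\kappa_c/(8\delta)\rfloor$ gives $4Y\ge\delta L^2$. Since also $\mathcal U\ge1$, we conclude that

$$\mathcal U(\delta)\ge c\,\delta^{-1+\eta},\qquad0<\delta\le2.\tag{11}$$

In terms of exponents this is $\nu\zeta\ge1$, as expected from the Harris-type bound of Refs. [9,17].

### B. Bounds on the velocity

In this subsection $\kappa=\kappa_c+\delta$ with $0<\delta\le1$.

#### 1. Upper bound

The idea is that, over a short time, activation only dilutes the wells, and dilution acts as a small increase of the field.

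Call a well *long-lived* if $\theta\ge s$, and let $p$ be the fraction of such wells. For a fixed waiting time we take $s=1/h$, so that $p=1$. For Arrhenius times we take $s=\lceil b\delta/h\rceil$ with $b=1/[4(\kappa_c+1)]$, so that $p\ge1-b\delta$. In both cases

$$s\ge b\,\delta^a/h,\qquad p\ge3/4,\qquad p\kappa\ge\kappa_c+3\delta/4 .$$

Equation (6) holds at $\kappa_c+\delta/2$ with $U=\mathcal U(\delta/2)$. Apply Eq. (10) with $g=\delta/4$, and then property (iv). It follows that the long-lived wells alone carry a stack of states, metastable at $\kappa$, with $\langle y_0^N\rangle\le CNU(U/\delta)^\eta$.

Each of these states delays the wall by at least $s$. Initially $u\le y^1$. Suppose that no segment reaches $y^N$ before the time $(N-1)s$. Then no waiting time in $y^N$ expires before $Ns$, and (i) gives $u(t)\le y^N<y^{N+1}$ for $t<Ns$. By induction this holds for every $N$. Therefore $v\le CU(U/\delta)^\eta/s$, that is,

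$$\frac vh\le C\,\delta^{-a-\eta}\;\mathcal U(\delta/2)^{1+\eta}\qquad\text{for every }h.\tag{12}$$

#### 2. Lower bound

Here the idea is that, once every segment of an interval has left its well, the interval faces fresh disorder.

Fix $n$ and $M$, and write $\Lambda=2n+1$ and $P_M=P(W_n>M)>0$. Choose a time $t_r$ such that the relaxation defining $W_n$ exceeds $M$ at the center within $t_r$ steps with probability at least $P_M/2$. This time does not depend on $h$. Let $s=\lceil h^{-1}\ln(2\Lambda)\rceil$.

Condition on the history up to a time $t$, and let $B$ be a level determined by that history with $u_i(t)\ge B$ for $|i|\le n$. With probability at least $1/2$, the waiting times of all the wells occupied in this interval expire by $t+s$. For Arrhenius times this follows from $\Lambda e^{-hs}\le1/2$, and for a fixed time it is certain.

The wells strictly ahead of the wall are unexplored. They form a Poisson process independent of the history and of those waiting times. Complete them with independent Poisson points between $B$ and $u_i(t)$. In this auxiliary landscape, let $\hat u$ be the zero-temperature relaxation over $[-n,n]$ that starts from the level $B$, with its ends held at $B$.

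If all those waiting times have expired, then $u(t+s+t')\ge\hat u(t')$ for all $t'\ge0$. This is true at $t'=0$, because each interior segment then occupies an auxiliary well. It is also preserved by every step. Where $\hat u_i<u_i$, the auxiliary segment cannot jump over the well $u_i$. Where $\hat u_i=u_i$, a jump of $\hat u_i$ forces the same jump of $u_i$, by (i).

Consequently $u_0(t+s+t_r)>B+M$ with conditional probability at least $P_M/4$. Take $B=\min_{|i|\le n}u_i(t)$ and repeat this trial $K=\lceil8P_M^{-1}\ln\Lambda\rceil$ times with the same $B$. This takes a time $\Theta=K(s+t_r)$, and all the trials fail with probability at most $\Lambda^{-2}$. With $\lambda=2M^{-1}\ln\Lambda$, we get

$$\langle e^{-\lambda u_0(t+\Theta)}\rangle\le\frac{2}{\Lambda^2}\langle e^{-\lambda B}\rangle\le\frac2\Lambda\langle e^{-\lambda u_0(t)}\rangle.\tag{13}$$

The last step uses $e^{-\lambda B}\le\sum_{|i|\le n}e^{-\lambda u_i(t)}$ and translation invariance. Iterating Eq. (13) and applying Jensen's inequality gives

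$$v\ge\frac{\ln(\Lambda/2)}{\lambda\Theta}\ge\frac{M}{6K(s+t_r)} .$$

Let $\chi=\liminf_{h\to0}v/h$ be the low-temperature prefactor. It is finite by Eq. (12), and $\chi\ge1$ because activation alone moves a segment at speed $h$. Since $K\le9P_M^{-1}\ln\Lambda$ and $h(s+t_r)\to\ln(2\Lambda)\le2\ln\Lambda$, we obtain

$$P(W_n>M)\le\frac{108\,\chi\ln^2(2n+1)}{M}.$$

This is Eq. (6) with $U=108\chi$. Equation (10), with $g=\delta$ and $N=1$, then gives $\mathcal U(2\delta)\le C\chi(\chi/\delta)^\eta$. Hence

$$\liminf_{h\to0}\frac vh\ge c\,\delta^{\eta}\;\mathcal U(2\delta)^{1-\eta}.\tag{14}$$

#### 3. Corrected creep law

Equations (11), (12) and (14) hold with no scaling assumption. They show that the excess velocity is present in the model, with a low-temperature prefactor that grows at least as $\delta^{-1+o(1)}$. Inserting Eq. (4), and letting first $h\to0$ and then $\delta\to0$, we obtain

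$$\delta^{-\nu\zeta+o(1)}\le\frac vh\le\delta^{-a-\nu\zeta+o(1)}.\tag{15}$$

Summarizing, the exponent of Eq. (1) satisfies

$$\nu\zeta\le\gamma\le1+\nu\zeta\quad\text{(Arrhenius)},\qquad\qquad\gamma=\nu\zeta\quad\text{(fixed time)}.\tag{16}$$

The upper bound holds at every temperature, so the prefactor cannot grow with a larger exponent in any joint limit of $h$ and $\delta$.

The exponent of Ref. [6] exceeds this bound by $\nu-1\simeq0.33$. With the usual relations $\beta=\nu(z-\zeta)$ and $\nu(2-\zeta)=1$, the exponent of Ref. [7] exceeds it by

$$\nu(2\zeta-1-z)=0.09\pm0.02.$$

Both are therefore excluded by Eqs. (2) and (4). In the second case the numerical effect is small: within the scaling form of Ref. [7], the rounding exponent $\beta/(\beta+\gamma)$ changes from 0.082 to at least 0.084.

### C. Exact velocity curves for a tilted wall

Tilted walls in anisotropic media form a separate universality class [18], in which a segment is pulled mainly by its leading neighbor. We model a steep tilt by replacing Eq. (3) with the constraint

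$$u_{i+1}-u_i\le\kappa .$$

Time is now continuous, and a free segment slides at the flow velocity, which we set to one. It stops at each well until the waiting time expires or the constraint forces it out. Waiting times have mean $1/h$ and are exponential ($a=1$) or fixed ($a=0$). For a mean tilt $\sigma$ we define $\delta=\kappa-\sigma-1$.

At zero temperature, the displacements of an initially straight wall obey

$$d_i=\max(0,\,d_{i+1}-1-\delta)+E_i,$$

with independent unit exponentials $E_i$. This is a reflected random walk with drift $-\delta$, so depinning occurs at $\delta=0$, with $\zeta=1/2$ and $\nu=2$. Substitution shows that its stationary law is exponential with rate $\omega>0$, where $1-\omega=e^{-(1+\delta)\omega}$. Thus $\mathcal U=1/\omega\simeq1/(2\delta)$.

At finite temperature we use the coordinate $x=u_i-i\kappa$, in which segment $i+1$ never overtakes segment $i$. Let $Q(x)\ge0$ be the delay between their passages through $x$. It increases by the duration of each stop of segment $i+1$. At each well of column $i$ it decreases by $\min(\theta,Q)$, which is the duration of the stop of segment $i$. This is a queue, and we solve it by the reversibility argument of Burke and Reich [19], extended to exponential batches by Martin [20].

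Suppose that the stops of segment $i+1$ form a Poisson process in $x$ of density $\alpha\in(0,1)$, with independent durations distributed as $\alpha^a\theta$. Set $X=hQ$. For $a=0$, $X$ is a birth and death process with rates $\alpha$ and 1, which is reversible with law $(1-\alpha)\alpha^X$.

For $a=1$, $X$ jumps up by $w$ with rate density $e^{-w/\alpha}$. It jumps down by $w<X$ with rate density $e^{-w}$, and to zero at rate $e^{-X}$. Take an atom $1-\alpha$ at zero and the density $f(X)=(1-\alpha)e^{-(1/\alpha-1)X}$. This law is normalized and satisfies detailed balance:

$$f(X)e^{-w/\alpha}=f(X+w)e^{-w},\qquad(1-\alpha)e^{-X/\alpha}=f(X)e^{-X}.$$

In both cases, reversing $x$ exchanges upward and downward jumps. The stops of segment $i$ therefore have the same law as those of segment $i+1$. Repeating the construction from column to column gives a steady state of the whole wall, with

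$$\frac1v=1+\frac{\alpha^{1+a}}h,\qquad\langle Q\rangle=\frac{\alpha^{1+a}}{h(1-\alpha)}.\tag{17}$$

The area between two neighboring trajectories can be integrated over time or over $x$. Their mean separation, $\kappa-\sigma=1+\delta$, thus equals $v\langle Q\rangle=(1-v)/(1-\alpha)$. This increases from zero to infinity with $\alpha$, so each $\delta>-1$ selects exactly one of these states, with $\alpha=(\delta+v)/(1+\delta)$. Equation (17) becomes

$$v=h\,(1-v)\left(\frac{1+\delta}{\delta+v}\right)^{1+a},\qquad\max(0,-\delta)<v<1.\tag{18}$$

Equation (18) is exact for all $h$, on both sides of $H_d$. For Arrhenius times and $h\ll1$ it contains four regimes:

- ordinary creep, $v\simeq h$, for $\delta\gg1$;
- excess velocity, $v\simeq h/\delta^2$, for $h^{1/3}\ll\delta\ll1$;
- saturation, $v\simeq h^{1/3}$, for $|\delta|\ll h^{1/3}$;
- depinning, $v\simeq-\delta$, for $h^{1/3}\ll-\delta<1$.

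The first three correspond to the regimes proposed in Ref. [6]. Here the crossover function is derived, and the role of the cut-off $\varepsilon$ is played by the reduced velocity itself.

The exponent 2 was known for the asymmetric avalanche process in the limit of instantaneous avalanches [21]. Equation (18) also covers their overlap at a finite activation rate. Table I compares the exponents. For the tilted wall, the two waiting-time laws attain the two ends of the window $[\nu\zeta,\,1+\nu\zeta]$.

| Value of $\gamma$ | Harmonic wall | Tilted wall |
|---|---|---|
| $\nu(1+\zeta)$, Ref. [6] | 3.00 | 3 |
| $(1+z)\nu-2\beta$, Ref. [7] | 2.75 | 2 |
| This work, Arrhenius times | between 1.67 and 2.67 | 2 |
| This work, fixed time | 1.67 | 1 |

*Table I. Excess velocity exponents. The harmonic values use Eqs. (2) and (4). The tilted class has $z=\beta=1$ [18].*

## IV. Discussion and conclusion

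Our results confirm the mechanism proposed in Ref. [6], but change its quantitative form. That work assigned the largest relaxation area, $\delta^{-\nu(1+\zeta)}$, to every nucleus. The velocity measures the mean area instead. By Eq. (15), at most a fraction $\delta^{\nu-1+o(1)}$ of the nuclei can trigger an event of the largest size. The resulting link between speed and a static length is analogous to the one known in near-critical first-passage percolation [22].

Equal well strengths are not essential for Eqs. (12) and (14). Suppose that each well sustains a curvature $\kappa+\vartheta$, with independent, identically distributed and bounded $\vartheta$. Properties (i)–(iii) are unchanged, and dilution lowers every threshold by at most a constant times $1-p$. The two proofs need nothing more.

We have not determined $\gamma$ for the harmonic wall with Arrhenius times. The lower bound waits until every segment of an interval has been released, whereas releasing a fraction of order $\delta$ should be enough. The tilted solution suggests that $\gamma=1+\nu\zeta$, but for harmonic elasticity this remains a conjecture.

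The model also neglects backward jumps and takes the activation rate to be independent of the local force. Force-dependent barriers produce additional correlations [7,10,11] that are not treated here. We have not refitted the measurements of Ref. [6]. Their fitted cut-offs, $\varepsilon\simeq0.3$–$0.6$, indicate that those data do not probe the asymptotic exponent.

In summary, we have proved that an activated elastic wall has a diverging low-temperature creep prefactor, and bounded it from both sides by a zero-temperature length. With standard depinning scaling, the bounds fix the exponent for a fixed waiting time and exclude both earlier predictions for Arrhenius times. For a tilted wall, one algebraic equation describes creep, excess velocity, saturation and depinning, with no adjustable cut-off.

## References

1. L. B. Ioffe and V. M. Vinokur, J. Phys. C **20**, 6149 (1987); T. Nattermann, Europhys. Lett. **4**, 1241 (1987).
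2. S. Lemerle *et al.*, Phys. Rev. Lett. **80**, 849 (1998).
3. P. Chauve, T. Giamarchi, and P. Le Doussal, Phys. Rev. B **62**, 6241 (2000).
4. E. E. Ferrero, L. Foini, T. Giamarchi, A. B. Kolton, and A. Rosso, Annu. Rev. Condens. Matter Phys. **12**, 111 (2021).
5. A. B. Kolton, A. Rosso, T. Giamarchi, and W. Krauth, Phys. Rev. B **79**, 184207 (2009).
6. N. B. Caballero *et al.*, arXiv:1708.03674 (2017).
7. V. H. Purrello, J. L. Iguain, A. B. Kolton, and E. A. Jagla, Phys. Rev. E **96**, 022112 (2017), Eqs. (6)–(8).
8. E. E. Ferrero, S. Bustingorry, and A. B. Kolton, Phys. Rev. E **87**, 032122 (2013).
9. O. Narayan and D. S. Fisher, Phys. Rev. B **48**, 7030 (1993).
10. T. W. J. de Geus, A. Rosso, and M. Wyart, Phys. Rev. E **111**, L013503 (2025).
11. G. Russo, E. E. Ferrero, A. B. Kolton, A. Rosso, and D. Vandembroucq, arXiv:2604.17600 (2026).
12. N. Dirr, P. W. Dondl, and M. Scheutzow, arXiv:0911.4254 (2009).
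13. T. Bodineau and A. Teixeira, arXiv:1311.5138 (2013).
14. J. Fischer and J. Ingmanns, arXiv:2611.32724 (2026).
15. A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).
16. N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd, and M. Scheutzow, arXiv:0911.3384 (2009); G. R. Grimmett and A. E. Holroyd, Ann. Inst. H. Poincaré Probab. Stat. **48**, 309 (2012).
17. J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
18. L.-H. Tang, M. Kardar, and D. Dhar, Phys. Rev. Lett. **74**, 920 (1995).
19. P. J. Burke, Oper. Res. **4**, 699 (1956); E. Reich, Ann. Math. Stat. **28**, 768 (1957).
20. J. B. Martin, arXiv:0902.2026 (2009).
21. V. B. Priezzhev, E. V. Ivashkevich, A. M. Povolotsky, and C.-K. Hu, Phys. Rev. Lett. **87**, 084301 (2001); A. M. Povolotsky, V. B. Priezzhev, and C.-K. Hu, Phys. Rev. Lett. **91**, 255701 (2003).
22. J. T. Chayes, L. Chayes, and R. Durrett, J. Stat. Phys. **45**, 933 (1986).
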